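# Sharp Hölder stability for the cubic wave equation with local data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of the time-dependent coefficients of $\Box u+Vu+hu^3=f$ in a causal diamond from sources and observations in a thin cylinder. For coefficients bounded in $C^m$ and data in the energy space of order $s$, we prove Hölder stability with exponent $m/(m+s+9/2)$. If $V$ is known, the exponent is $m/(m+s+5/2)$. Both exponents are optimal when $m\ge 2s-1$. For smooth coefficients every exponent below $1$ holds, and Lipschitz stability fails.

## 1. Introduction

Write $x=(t,x')\in\mathbb R^{1+3}$ and $\Box=\partial_t^2-\Delta$, and let $\partial^j$ denote the array of space-time derivatives of order $j$. Fix $\rho,T>0$ and put
$$\mho=(0,T)\times\{|x'|<\rho\},\qquad \mathbb D=\{0<t<T,\ |x'|<\rho+\min(t,T-t)\}.$$
Let $\mathscr H^k$ be the space of functions on $\{t\le T\}$ that vanish for $t\le0$ and satisfy $\partial^ju\in C_tL^2_{x'}$ for $j\le k$. Its norm is $\sum_{j\le k}\sup_t\|\partial^ju(t)\|_{L^2}$. The same norm taken over $\mho$ is denoted $\mathscr H^k(\mho)$.

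Throughout, $M>1$, and $s,r,m$ are integers with
$$s\ge4,\qquad 1\le r\le s,\qquad m\ge\max(s,7).$$
We set
$$d=2s-r+\tfrac52 .$$

Let $\mathcal A$ be the set of real pairs $(V,h)$ with $\|V\|_{C^m(\mathbb R^4)}+\|h\|_{C^m(\mathbb R^4)}\le M$. Let $\mathscr B$ be the set of real $f\in\mathscr H^s$ supported in $\overline\mho$ with $\|f\|_{\mathscr H^s}\le\varrho$. Here $\varrho>0$ is fixed and sufficiently small in terms of $s,T,M$. For $f\in\mathscr B$ the problem
$$\Box u+Vu+hu^3=f,\qquad u|_{t\le0}=0\tag{1.1}$$
has a unique solution $u\in\mathscr H^{s+1}$. The source-to-solution map is $\mathcal P_{V,h}f=u|_\mho$. The distance between the data of two pairs is
$$\delta=\delta(V,h;\tilde V,\tilde h)=\sup_{f\in\mathscr B}\|\mathcal P_{V,h}f-\mathcal P_{\tilde V,\tilde h}f\|_{\mathscr H^r(\mho)}.$$
By finite speed of propagation, the data depend only on the coefficients in $\mathbb D$.

### Previous results

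The use of nonlinear wave interactions in inverse problems is due to Kurylev, Lassas and Uhlmann [7]. Uniqueness for nonlinear coefficients was proved by Lassas, Uhlmann and Wang [10], and for the potential by Feizmohammadi and Oksanen [5]. General nonlinearities are treated in [4]. For boundary measurements on a bounded domain, Hölder stability was proved in [8, 9] for a nonlinear coefficient, and in [1] for time-independent linear and nonlinear coefficients.

For the present problem, the best stability result I know is that of Chen, Lu and Zhang [3]. They take $r=s$ and smooth pairs that agree in $\mho$, with $h,\tilde h$ nonvanishing. On compact subdiamonds their theorem gives
$$\|h-\tilde h\|_{L^\infty}\lesssim\delta^{\frac{2}{15(s+2)}},\qquad \|V-\tilde V\|_{L^\infty}\lesssim\delta^{\frac{2}{15(s+2)(3s+7)(6s+5)}}.$$
For $s=4$ these exponents are $1/45$ and $1/24795$. I know of no earlier result limiting the possible exponents.

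### New results

**Theorem 1 (stability).** Let $K\subset\mathbb D$ be compact and let $0\le k<m$ be an integer. There is a constant $C$ such that the following hold for all $(V,h),(\tilde V,\tilde h)\in\mathcal A$.

(a) If $|h|\ge1/M$ on $\mathbb D$, then
$$\|V-\tilde V\|_{C^k(K)}+\|h-\tilde h\|_{C^k(K)}\le C\delta^{\frac{m-k}{m+d+2}}.$$

(b) If $V=\tilde V$ on $\mathbb D$, then
$$\|h-\tilde h\|_{C^k(K)}\le C\delta^{\frac{m-k}{m+d}}.$$

The pairs need not agree in $\mho$, and in (b) both $h$ and $\tilde h$ may vanish. The proof uses only sources in $C_c^\infty(\mho)$.

**Theorem 2 (instability).** Let $V,h$ be real and smooth, with all derivatives bounded and $\|V\|_{C^m}+\|h\|_{C^m}<M$. Let $y\in\mathbb D\setminus\overline\mho$, let $e\in\mathbb R^3$ be a unit vector orthogonal to $y'$, and let $\chi\in C_c^\infty(\mathbb R^4;\mathbb R)$ equal $1$ near $0$. Put
$$\Psi_\lambda(x)=\chi\big(\lambda^{1-\epsilon}(x-y)\big)\cos(\lambda e\cdot x').$$
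There is $C_0=C_0(s)$ such that, for each small $\epsilon>0$, all large $\lambda$ and all $0<\alpha\le\lambda^{1-2s}$,
$$\delta(V,h;V+\alpha\Psi_\lambda,h)\le C_\epsilon\,\alpha\lambda^{-d-2+C_0\epsilon},\qquad \delta(V,h;V,h+\alpha\Psi_\lambda)\le C_\epsilon\,\alpha\lambda^{-d+C_0\epsilon}.$$

**Corollary 3.** Suppose that $m\ge2s-1$ and that $K$ has an interior point outside $\overline\mho$. Then neither exponent in Theorem 1 can be increased. On sets of coefficients bounded in $C^\infty$, both estimates hold with every exponent below $1$, but in general not with exponent $1$.

*Proof.* Apply Theorem 2 with $(V,h)=(0,1)$ and $y$ such an interior point. Then $\|\alpha\Psi_\lambda\|_{C^k(K)}\gtrsim\alpha\lambda^k$. For $\alpha=c\lambda^{-m}$ with $c$ small, the perturbed pairs lie in $\mathcal A$. Letting $\lambda\to\infty$ and then $\epsilon\to0$ gives optimality.

For smooth coefficients, take $m$ large in Theorem 1. With $\alpha=e^{-\lambda}$, the perturbations tend to $0$ in $C^\infty$ while $\delta/\alpha\to0$. ∎

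For example, if $r=s=4$ and $k=0$, the optimal exponent in (a) is $2m/(2m+17)$ for every $m\ge7$. For $m=7$ it is $14/31$.

Optimality in (a) concerns $V$, and hence the joint estimate. I do not claim optimality for $h$ alone when $V$ is unknown, or for $m<2s-1$.

### Method

The exponents come from the second linearization at a nonzero solution. Two transversal waves interact without resonance, so their interaction has a local expansion, as in the normal form method [11]. Superposing such interactions gives each Littlewood–Paley piece of the unknowns with the exact loss of derivatives (Section 4).

Low frequencies are handled by the resonant three-wave interaction and truncated ray integrals of [2, 5, 3] (Section 3). A pseudo-linearization identity, in the spirit of [12], makes all errors proportional to the unknown differences. A finite iteration then removes them.

Theorem 2 rests on the fact that $\Psi_\lambda$ does not reflect linear waves back to $\mho$. For the general link between smoothing and instability, see [6].

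## 2. Preliminaries

### 2.1. Solution operators

Unless stated otherwise, norms and integrals are over the slab $0\le t\le T$, and $L^aL^b=L^a_tL^b_{x'}$. Let $Q_W$ be the forward solution operator of $\Box+W$. Its transpose $Q_W^*$ is the backward solution operator. The arguments of these operators are extended by zero to $t\le0$ and $t\ge T$ respectively, and regularity refers to this extension. We have
$$Q_0F(t,x')=\int_0^t\frac1{4\pi l}\int_{|z'-x'|=l}F(t-l,z')\,dS\,dl,\tag{2.1}$$
$$Q_W-Q_{W'}=-Q_W(W-W')Q_{W'}.\tag{2.2}$$
These formulas, the energy estimate and Gronwall's inequality give the following standard facts, together with their time reversals.

- $Q_0$ maps $L^1H^k$ to $L^\infty H^{k+1}$ for all real $k$.
- If $W$ is bounded, $Q_W$ maps $L^1L^b$ to $L^\infty L^b$ for $1\le b\le\infty$. Moreover $Q_WF$ is supported in the causal future $J^+(\operatorname{supp}F)$.
- If $W$ is bounded in $C^k$, then $Q_W$ is bounded on $C^k$, and $\|Q_WF\|_{\mathscr H^{k+1}}\lesssim\sum_{j\le k}\|\partial^jF\|_{L^1L^2}$.

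Equation (1.1) reads $u=Q_Vf-Q_V(hu^3)$. For small $f\in\mathscr H^s$, a contraction argument gives $\|u\|_{\mathscr H^{s+1}}\lesssim\|f\|_{\mathscr H^s}$. This uses only the $C^s$ bound on the coefficients. Likewise, $u$ is bounded in $C^m$ if $f$ is small in $C^m$.

Since $\mathscr H^2\subset L^\infty$, a contraction in complex $L^\infty$ extends $f\mapsto u[f]$ to a bounded holomorphic map from $\{\|f\|_{\mathscr H^1}<2\varrho\}$ to $L^\infty$.

Fix a real $\kappa\in C_c^\infty(\{|x|<1,\ t>0\})$ with integral $1$ and vanishing moments of orders $1,\dots,s+7$. Put $\kappa_\nu=\nu^4\kappa(\nu\,\cdot)$.

### 2.2. Two expansions

Let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(+,-,-,-)$. A nonzero null covector has the form $\xi=\tau(1,-\theta)$ with $\tau\ne0$ and $\theta\in S^2$.

Put $X_\theta=\partial_t+\theta\cdot\nabla$, and let $X_\theta^{-1}$ be its inverse with zero data at $t=0$. For $F$ vanishing near $t=0$, set
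$$b_0=(2i\tau)^{-1}X_\theta^{-1}F,\qquad b_{j+1}=-(2i\tau)^{-1}X_\theta^{-1}(\Box+W)b_j .$$
Then $(\Box+W)\big(e^{i\xi\cdot x}\sum_{j\le n}b_j\big)=e^{i\xi\cdot x}\big(F+(\Box+W)b_n\big)$. Hence
$$Q_W(e^{i\xi\cdot x}F)=e^{i\xi\cdot x}(b_0+\dots+b_n)+O_{L^\infty}(\|b_n\|_{C^2}).\tag{2.3}$$
The same holds for $Q_W^*$, with zero data at $t=T$.

If $\eta$ is not null, put $\mathcal R=\langle\eta,\eta\rangle^{-1}(2i\langle\eta,\partial\rangle+\Box+W)$. Then
$$(\Box+W)\Big(-\frac{e^{i\eta\cdot x}}{\langle\eta,\eta\rangle}\sum_{j<n}\mathcal R^jF\Big)=e^{i\eta\cdot x}(F-\mathcal R^nF).\tag{2.4}$$

### 2.3. Linearization

Until the end of Section 5, put
$$p=V-\tilde V,\qquad q=h-\tilde h,\qquad E(K)=\|p\|_{L^\infty(K)}+\|q\|_{L^\infty(K)}.$$
The symbol $\mathcal E$ stands for $E(K')$, for some compact $K'\subset\mathbb D$. Like the implied constants, $K'$ may grow from line to line. It never depends on the two pairs, on $\delta$, or on a large parameter.

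Since $\delta$ is used only as an upper bound and Theorem 1 is trivial for $\delta\geq1$, we may assume $0<\delta\le1$.

In each argument, all sources are supported in a fixed compact set $\Sigma\subset\mho$. For compact $K\subset\mathbb D$, the set $J^+(\Sigma)\cap J^-(K)$ is a compact subset of $\mathbb D$. Solutions for the two pairs with the same source satisfy
$$u-\tilde u=-Q_{\hat W}(pu+qu^3),\qquad \hat W=\tilde V+\tilde h(u^2+u\tilde u+\tilde u^2).\tag{2.5}$$
Thus $|u-\tilde u|\lesssim\mathcal E$ on compact subsets of $\mathbb D$. This also holds for complex sources.

A *background* is a fixed real source $f_\circ\in C_c^\infty(\mho)$ with $\|f_\circ\|_{\mathscr H^s}\le\varrho/2$, small enough in $C^m$ that its solutions $U,\tilde U$ are bounded in $C^m$. We consider two cases:

- $n=2$, with any background, and $(W,g)=(V+3hU^2,\ hU)$;
- $n=3$, with $f_\circ=0$, and $(W,g)=(V,h)$.

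For smooth complex $f_0,\dots,f_n$ supported in $\Sigma$, put $u_0=Q_W^*f_0$ and $u_j=Q_Wf_j$ for $j\ge1$. Tildes denote the same objects for the second pair. In both cases the $n$th derivative of $u[\cdot]$ at $f_\circ$ is $-6Q_W(gu_1\cdots u_n)$. Define
$$\mathcal T=\int\big(g\,u_0\cdots u_n-\tilde g\,\tilde u_0\cdots\tilde u_n\big).$$

**Lemma 4.** Let $R\ge1$, and suppose that $\|f_j\|_{\mathscr H^s}\le B$ and $\|f_j\|_{\mathscr H^1}\le B/R$ for $1\le j\le n$. Then, for every integer $N>n$,
$$|\mathcal T|\lesssim_N B^n\big(\delta\|f_0\|_{L^1H^{-r}}+R^{-N}\mathcal E\|f_0\|_{L^1}\big).$$

*Proof.* Let $f$ be real, smooth and supported in $\Sigma$, with $\|f\|_{\mathscr H^s}\le\varrho/2$ and $\|f\|_{\mathscr H^1}\le\varrho/(2R)$. The function
$$\Phi(z)=\int f_0\,(u-\tilde u)[f_\circ+zf]$$
is holomorphic on $|z|\le2R$, and is $O(\mathcal E\|f_0\|_{L^1})$ there. On $[-1,1]$ it is $O(\delta\|f_0\|_{L^1H^{-r}})$.

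By Cauchy's estimates, its Taylor polynomial of degree $N-1$ differs from it on $[-1,1]$ by $O(R^{-N}\mathcal E\|f_0\|_{L^1})$. All norms on polynomials of degree below $N$ are equivalent, so $|\Phi^{(n)}(0)|$ is bounded by a constant times the sum of the last two quantities. Scaling, polarization, and splitting into real and imaginary parts finish the proof. ∎

Put $\gamma=g-\tilde g$ and $\omega=W-\tilde W$. Telescoping the product and using (2.2) gives the exact identity
$$\mathcal T=\int(\gamma K_1+\omega K_2),\tag{2.6}$$
where
$$K_1=\prod_j\tilde u_j,\qquad K_2=-\sum_j\tilde u_j\,Q^{(j)}\Big(g\prod_{i<j}\tilde u_i\prod_{i>j}u_i\Big).$$
Here $Q^{(0)}=Q_W$, and $Q^{(j)}=Q_W^*$ for $j\ge1$. Both kernels are supported in the compact set $\mathbb D_\Sigma=J^+(\Sigma)\cap J^-(\Sigma)$.

### 2.4. Beams through a point

Fix $y=(t_*,y')\in\mathbb D$ and a unit vector $e$ with $y'=|y'|e$. The null line $x'=y'\pm(t-t_*)e$ lies in $\mho$ for $t$ in a nondegenerate compact interval $I_\pm$, where $I_+\subset(0,t_*)$ and $I_-\subset(t_*,T)$.

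Choose smooth $\chi_\pm(t)$ equal to $1$ near $t_*$, with derivative supported in $I_\pm$ and with $\chi_+(0)=\chi_-(T)=0$. Choose a real $\chi_0\in C_c^\infty(\mathbb R^3)$ with small support, equal to $1$ near $0$. Define
$$A_\pm(x,\theta)=\chi_\pm(t)\chi_0\big(x'-y'-(t-t_*)\theta\big),$$
$$\varphi_\pm=X_{\pm e}A_\pm(\cdot,\pm e),\qquad a_\pm(\cdot,\theta)=X_\theta^{-1}\varphi_\pm .$$
The inverse is the forward one for $+$ and the backward one for $-$. Thus $a_\pm=A_\pm$ when $\theta=\pm e$.

By continuity, there are a ball $O\Subset\mathbb D$ around $y$, disjoint open caps $\Theta_\pm\subset S^2$ around $\pm e$, and a compact $\Sigma\subset\mho$ such that, for $\theta\in\Theta_\pm$,
$$\operatorname{supp}X_\theta A_\pm(\cdot,\theta)\subset\Sigma,\qquad A_\pm(\cdot,\theta)=1\ \text{ and }\ a_\pm(\cdot,\theta)\ge\tfrac12\ \text{ on }O.$$

## 3. Low frequencies

Call a function $F$ *weakly controlled* if there is $N=N(s)$ such that, for each compact $K\subset\mathbb D$,
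$$\Big|\int F\phi\Big|\lesssim(\Lambda^N\delta+\Lambda^{-1}\mathcal E)\|\phi\|_{C^2}\tag{3.1}$$
for all $\Lambda\ge1$ and all $\phi\in C^2$ supported in $K$.

Suppose that $|F|\lesssim\mathcal E$ locally. Then it suffices to prove (3.1) near each point, for large $\Lambda$ and smooth $\phi$, with some norm $C^l$, $l=l(s)$, in place of $C^2$. Indeed, mollifying $\phi$ at scale $1/\Lambda$ costs $O(\Lambda^{-1}\mathcal E\|\phi\|_{C^1})$. One then applies the weaker estimate with $\Lambda^{l+1}$ in place of $\Lambda$.

**Proposition 5.** Under either hypothesis of Theorem 1, $p$ and $q$ are weakly controlled. So are $\gamma$ and $\omega$ for $n=2$ and any background.

*Proof.* Take $n=3$, fix $y$, and let $\tau$ be large. Let $e^\perp$ be a unit vector orthogonal to $e$, and let $\cos\vartheta=1-1/\tau$. Set
$$\theta_0=-e,\qquad\theta_1=e,\qquad\theta_{2,3}=e\cos\vartheta\pm e^\perp\sin\vartheta,$$
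$$(\tau_0,\tau_1,\tau_2,\tau_3)=(\tau,\ 2\tau^2-\tau,\ -\tau^2,\ -\tau^2).$$
The covectors $\xi_j=\tau_j(1,-\theta_j)$ sum to zero. Put $A_0=A_-(\cdot,\theta_0)$, and $A_j=A_+(\cdot,\theta_j)$ for $j\ge1$.

Given $\eta\in\mathbb R^4$, write $\eta=\eta_0+\eta_1$ with $\eta_j\cdot(1,\theta_j)=0$ and $|\eta_j|\lesssim|\eta|$. Put $\eta_2=\eta_3=0$ and
$$a_j=e^{i\eta_j\cdot x}A_j,\qquad f_j=2i\tau_je^{i\xi_j\cdot x}X_{\theta_j}a_j .$$
These sources are supported in $\Sigma$. In the estimates that involve $\eta$, constants may grow like a power of $1+|\eta|$ depending only on $s$.

We have $\|f_j\|_{\mathscr H^s}\lesssim\tau^{2s+2}$ and $\|f_0\|_{L^2}\lesssim\tau$. Lemma 4, with $R=\tau^{6s+9}$, $B=CR\tau^{2s+2}$ and $N=4$, gives
$$|\mathcal T|\lesssim\tau^{C(s)}\delta+\tau^{-2}\mathcal E.\tag{3.2}$$

The expansion (2.3) up to $b_2$ gives
$$u_j=e^{i\xi_j\cdot x}(a_j+\tau_j^{-1}a_j')+O(\tau^{-2}),$$
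with $a_j'$ bounded in $C^4$. The same holds for $\tilde u_j$. Hence
$$K_1=a_0a_1a_2a_3+\tau^{-1}a'+O(\tau^{-2}),$$
where $a'$ is bounded in $C^4$ and supported in $\mathbb D_\Sigma$.

The argument of $Q^{(j)}$ in $K_2$ is $e^{-i\xi_j\cdot x}F_j+O(\tau^{-2})$, where $F_j=h\prod_{i\ne j}a_i+O_{C^4}(\tau^{-1})$. Apply (2.3) up to $b_1$. Since $|\tau_j|\ge\tau^2$ for $j\ge1$, we obtain
$$K_2=(2i\tau)^{-1}a_0\,X_{\theta_0}^{-1}(ha_1a_2a_3)+O(\tau^{-2}),$$
with the forward inverse.

*Control of $q$.* By (2.6) and (3.2),
$$\Big|\int qA_0A_1A_2A_3\,e^{i\eta\cdot x}\Big|\lesssim\tau^{C(s)}\delta+\tau^{-1}\mathcal E .$$
Since $A_j=1$ on $O$, Fourier inversion of $\phi\in C_c^\infty(O)$ gives (3.1) for $q$, with $\Lambda=\tau$ and a $C^l$ norm. As $y$ was arbitrary, $q$ is weakly controlled.

*Control of $p$.* In case (b) there is nothing to prove. In case (a), use (3.1) for $q$ with $\Lambda=\tau^2$. It shows that $\int qK_1$ obeys a bound of the form (3.2). Hence so does $\int pK_2$. Put
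$$I(x)=\int_0^\infty(pA_0)\big(x+l(1,\theta_0)\big)\,dl .$$
The factor $e^{i\eta_0\cdot x}$ is constant along these rays. Fubini's theorem therefore gives
$$\Big|\int hIA_1A_2A_3\,e^{i\eta\cdot x}\Big|\lesssim\tau^{C(s)}\delta+\tau^{-1}\mathcal E .$$
As before, $hI$ satisfies (3.1) on compact subsets of $O$. On $O$ we have $p=-X_{\theta_0}I$, so
$$\int p\phi=\int hI\cdot h^{-1}X_{\theta_0}\phi .$$
Since $|h|\ge1/M$, this gives (3.1) for $p$ near $y$ with a $C^3$ norm. So $p$ is weakly controlled.

*Control of $\gamma$ and $\omega$.* Let $w=U-\tilde U$. By (2.5),
$$\int w\phi=-\int(p+qU^2)\,U Q_{\hat W}^*\phi .$$
The function $UQ^*_{\hat W}\phi$ has $C^2$ norm $O(\|\phi\|_{C^2})$ and is supported in a fixed compact subset of $\mathbb D$. Thus $w$ is weakly controlled. Finally,
$$\gamma=qU+\tilde hw,\qquad\omega=p+3qU^2+3\tilde h(U+\tilde U)w.\tag{3.3}$$
This proves the last assertion. ∎

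## 4. High frequencies

In this section $n=2$, and a background and a point $y$ are fixed. Let $\mathcal C_\pm$ be the set of null covectors $\tau(1,-\theta)$ with $\tau\ne0$ and $\theta\in\Theta_\pm$. Define
$$\mathcal M=\{\Xi=(\xi_0,\xi_1,\xi_2)\in\mathcal C_-\times\mathcal C_+\times\mathcal C_+:\ \theta_1\ne\theta_2\}.$$
On $\mathcal M$ we have $\langle\xi_i,\xi_j\rangle=\tau_i\tau_j(1-\theta_i\cdot\theta_j)\ne0$ for $i\ne j$. We can therefore put
$$\sigma(\Xi)=\xi_0+\xi_1+\xi_2,\qquad\beta(\Xi)=\sum_{i<j}\frac1{\langle\xi_i+\xi_j,\xi_i+\xi_j\rangle}.$$
The map $\sigma$ never vanishes, because $\xi_1+\xi_2$ is not null. It is a submersion, because the light cone has different tangent hyperplanes at $\xi_0$ and $\xi_1$.

Give $\mathcal M$ the measure $d\Xi=d\xi_0'\,d\xi_1'\,d\xi_2'$, where $\xi_j'$ is the spatial part of $\xi_j$. For $b\in C_c^\infty(\mathcal M)$, the push-forward of $b\,d\Xi$ then has a smooth density $\sigma_*b$.

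**Lemma 6.** For any $\psi_1,\psi_2\in C_c^\infty(\mathbb R^4\setminus0)$ there is $b\in C_c^\infty(\mathcal M)$ with $\sigma_*b=\psi_1$ and $\sigma_*(\beta b)=\psi_2$.

*Proof.* Fix $\xi\ne0$. We first show that $\beta$ takes at least two values on $\sigma^{-1}(\xi)$. We use repeatedly that a nonempty open subset of the light cone spans $\mathbb R^4$.

Choose $\ell\in\mathcal C_+$ with $\langle\xi,\ell\rangle\ne0$, and $\ell_0\in\mathcal C_-\setminus\operatorname{span}(\xi,\ell)$. Put
$$\xi_0=\frac{\langle\xi,\ell\rangle}{\langle\ell_0,\ell\rangle}\,\ell_0,\qquad\eta=\xi-\xi_0 .$$
Then $\langle\eta,\ell\rangle=0$ and $\eta\notin\mathbb R\ell$, so $\eta$ is spacelike. Let $\ell_1\to\ell$ in $\mathcal C_+$ with $\langle\eta,\ell_1\rangle\ne0$, and put
$$c=\frac{\langle\eta,\eta\rangle}{2\langle\eta,\ell_1\rangle},\qquad\xi_1=c\ell_1,\qquad\xi_2=\eta-c\ell_1 .$$
Then $\xi_2$ is null, $|c|\to\infty$, and $-\xi_2/c\to\ell$. Also $2\langle\xi_1,\xi_2\rangle=\langle\eta,\eta\rangle\neq0$. So the triple eventually belongs to $\sigma^{-1}(\xi)$.

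Since $\langle\xi_0,\ell\rangle\ne0$, both $|\langle\xi_0,\xi_1\rangle|$ and $|\langle\xi_0,\xi_2\rangle|$ tend to infinity. Hence $\beta\to1/\langle\eta,\eta\rangle$, where
$$\langle\eta,\eta\rangle=\langle\xi,\xi\rangle-2\langle\xi,\ell\rangle\frac{\langle\xi,\ell_0\rangle}{\langle\ell,\ell_0\rangle}.$$
If this were independent of $\ell_0$, then $\xi\in\mathbb R\ell$, contradicting $\langle\xi,\ell\rangle\ne0$. So $\beta$ is not constant on the fibre.

Take nonnegative bumps $c_1,c_2$ at two points of the fibre, with supports on which $\beta$ takes values in disjoint intervals. The matrix with columns $(\sigma_*c_i,\ \sigma_*(\beta c_i))$ is smooth and invertible near $\xi$. If $\psi_1,\psi_2$ are supported near $\xi$, inverting it gives a solution $b=\sum_i(m_i\circ\sigma)c_i$ with smooth $m_i$. A partition of unity completes the proof. ∎

Choose $\zeta\in C_c^\infty(\mathbb D)$ equal to $1$ near $\mathbb D_\Sigma\cup\overline O$. For the rest of this section, replace $\gamma,\omega$ by $\zeta\gamma,\zeta\omega$. This does not affect (2.6). The new functions are $O(1)$ in $C^m(\mathbb R^4)$, and by (3.3) they are $O(\mathcal E)$ in $L^\infty(\mathbb R^4)$.

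Let $\Delta_\mu^\psi$ be the Fourier multiplier with symbol $\psi(\xi/\mu)$.

**Proposition 7.** Let $\psi\in C_c^\infty(\mathbb R^4\setminus0)$. For $\mu\ge1$, on compact subsets of $O$,
$$|\Delta^\psi_\mu\gamma|\lesssim\mu^d\delta+\mu^{-21/10}\mathcal E,\qquad|g\,\Delta^\psi_\mu\omega|\lesssim\mu^{d+2}\delta+\mu^{-1/10}\mathcal E .$$

*Proof.* Let $\psi_1,\psi_2\in C_c^\infty(\mathbb R^4\setminus0)$, and let $O_1\Subset O_2\Subset O$ be open. We claim that there is $\psi_3\in C_c^\infty(\mathbb R^4\setminus0)$ such that, for $z\in O_1$,
$$\big|\Delta^{\psi_1}_\mu\gamma(z)+\mu^{-2}g(z)\Delta^{\psi_2}_\mu\omega(z)\big|\lesssim\mu^d\delta+\mu^{-1}\|\Delta^{\psi_3}_\mu\gamma\|_{L^\infty(O_2)}+\mu^{-21/10}\mathcal E.\tag{4.1}$$
This implies the proposition. Start from the trivial bound $|\Delta_\mu^\psi\gamma|\lesssim\mathcal E$, and apply (4.1) three times with $\psi_2=0$ on nested sets. This gives the first estimate. Taking $\psi_1=0$ then gives the second.

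To prove (4.1), use Lemma 6 to choose $b$ with
$$\sigma_*b(\xi)=(2\pi)^{-4}\psi_1(-\xi),\qquad\sigma_*(\beta b)(\xi)=(2\pi)^{-4}\psi_2(-\xi).$$
For $\Xi\in\mathcal M$, take the sources
$$f_0=2i\mu\tau_0\,\varphi_-e^{i\mu\xi_0\cdot x},\qquad f_j=2i\mu\tau_j\,\varphi_+e^{i\mu\xi_j\cdot x}\quad(j=1,2).$$
Put $A(x,\Xi)=a_-(x,\theta_0)a_+(x,\theta_1)a_+(x,\theta_2)$. For a quantity $G$ depending on $\Xi$, define
$$\operatorname{Av}G=\mu^4\int G(\Xi)\,e^{-i\mu\sigma(\Xi)\cdot z}\,\frac{b(\Xi)}{A(z,\Xi)}\,d\Xi .$$
We apply $\operatorname{Av}$ to (2.6).

*Step 1: the data.* For each choice of signs of the $\tau_j$, the function $b/A(z,\cdot)$ is smooth and compactly supported in $(\mathbb R^3\setminus0)^3$. Its Fourier transform is bounded in $L^1$, uniformly in $z$. Fourier inversion writes it as a superposition of products of three exponentials, each of which we restrict to a fixed annulus.

Consequently, if $G$ is trilinear in the sources, $\mu^{-4}\operatorname{Av}G$ is a superposition, with bounded total mass, of terms $G(F_0,F_1,F_2)$, where
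$$F_j=\mu\varphi_\pm(x)\int c_j(\xi')e^{i\mu(\pm|\xi'|t+\xi'\cdot x')}\,d\xi' .$$
Here the two signs are independent, and the $c_j$ are uniformly bounded and supported in a fixed annulus. By Plancherel's theorem, for integers $k\ge0$,
$$\|F_j\|_{\mathscr H^k}\lesssim\mu^{k-1/2},\qquad\|F_j\|_{L^\infty H^{-k}}\lesssim\mu^{-k-1/2}.\tag{4.2}$$
Apply Lemma 4 with $B=C\mu^{s-1/2}$, $R=\mu^{s-1}$ and $N$ large. Since $4+(2s-1)-(r+\frac12)=d$, we get
$$|\operatorname{Av}\mathcal T|\lesssim\mu^d\delta+\mu^{-3}\mathcal E.\tag{4.3}$$

*Step 2: smoothing the kernels.* Let $W^\sharp,\tilde W^\sharp,g^\sharp$ be the convolutions of $W,\tilde W,g$ with $\kappa_{\mu^{9/20}}$. Since $m\ge7$, this changes each function by $O(\mu^{-63/20})$ in $L^\infty$. Let $K_1^\sharp,K_2^\sharp$ be the kernels formed with the smoothed coefficients.

By (4.2), the free waves generated by the $F_j$ are $O(\mu^{-1})$ in $L^\infty H^{1/2}\subset L^3$. By (2.2), the waves with bounded potentials are also $O(\mu^{-1})$ in $L^3$, and smoothing changes them by $O(\mu^{-1-63/20})$ in $L^3$. The operators $Q^{(j)}$ are bounded on $L^{3/2}$, and smoothing changes them by $O(\mu^{-63/20})$ in operator norm. Hölder's inequality and the superposition of Step 1 give
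$$\|\operatorname{Av}(K_i-K_i^\sharp)\|_{L^1}\lesssim\mu^{4-3-63/20}\le\mu^{-21/10},\qquad i=1,2.\tag{4.4}$$

*Step 3: expanding the kernels.* Let $\mathcal S$ be the class of $\mu$-dependent functions $c(x,\Xi)$, with $\Xi$ near $\operatorname{supp}b$, such that
$$\|c\|_{C^k_{x,\Xi}}\lesssim_k\mu^{\frac9{20}\max(k-7,0)}\quad\text{for all }k.$$
This class is an algebra containing the smoothed coefficients. It is preserved by $\mu^{-9/20}\partial$, and by $X_{\theta_j}^{-1}$ on functions vanishing near the starting time.

In (2.3) for the source $f_j$, we thus have $b_0=a_\pm(\cdot,\theta_j)$ and $b_{l+1}\in\mu^{-1-l/10}\mathcal S$. The arguments of the $Q^{(j)}$ oscillate at the non-null frequencies $\mu(\sigma-\xi_j)$. So (2.4) applies to them, and $\mathcal R$ maps $\mathcal S$ into $\mu^{-1/2}\mathcal S$. That expansion does not enlarge supports, so it has the required zero initial or final data. For every $N$ we obtain
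$$K_1^\sharp=e^{i\mu\sigma\cdot x}(A+\mu^{-1}c_1)+O(\mu^{-N}),$$
$$K_2^\sharp=\mu^{-2}e^{i\mu\sigma\cdot x}(\beta g^\sharp A+\mu^{-1/2}c_2)+O(\mu^{-N}).$$
Here $c_1,c_2\in\mathcal S$, and all terms are supported in $x\in\mathbb D_\Sigma$.

Since $\sigma$ is a submersion, seven integrations by parts give
$$\Big|\int e^{i\mu\sigma\cdot(x-z)}\,b\,c\,d\Xi\Big|\lesssim(1+\mu|x-z|)^{-7}\|c(x,\cdot)\|_{C^7}.$$
Moreover, $A(x,\cdot)/A(z,\cdot)-1=O_{C^7}(|x-z|)$ and $g^\sharp(x)-g(z)=O(|x-z|+\mu^{-1})$. Let $k_i(x)=\mu^4\check\psi_i(\mu(z-x))$ be the kernel of $\Delta_\mu^{\psi_i}$ at $z$. With $N=7$ we conclude that
$$\operatorname{Av}K_1^\sharp=k_1+Y+O_{L^1}(\mu^{-3}),\qquad\operatorname{Av}K_2^\sharp=\mu^{-2}g(z)k_2+O_{L^1}(\mu^{-5/2}),\tag{4.5}$$
where
$$Y(x)=\mu^4\int e^{i\mu\sigma\cdot(x-z)}\,b\,\Big(\frac{A(x,\Xi)+\mu^{-1}c_1(x,\Xi)}{A(z,\Xi)}-1\Big)d\Xi$$
satisfies $|Y(x)|\lesssim\mu^3(1+\mu|x-z|)^{-6}$.

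*Step 4: the term $Y$.* Take $\psi_3$ even and equal to $1$ near $\sigma(\operatorname{supp}b)$. The functions $A$ and $c_1$ are compactly supported in $x$, and each $x$-derivative costs at most $\mu^{9/20}$. Hence $Y-\Delta^{\psi_3}_\mu Y=O_{L^2}(\mu^{-\infty})$. Splitting the integral at $O_2$ gives
$$\Big|\int\gamma Y\Big|\lesssim\int|\Delta^{\psi_3}_\mu\gamma|\,|Y|+\mu^{-3}\mathcal E\lesssim\mu^{-1}\|\Delta_\mu^{\psi_3}\gamma\|_{L^\infty(O_2)}+\mu^{-3}\mathcal E .$$
Together with (2.6) and (4.3)–(4.5), this proves (4.1). ∎

## 5. Proof of Theorem 1

*Summing the frequencies.* We claim that there is $c=c(s,r,m)>0$ such that, for every background, on compact subsets of $\mathbb D$,
$$|\gamma|\lesssim\delta^{\frac m{m+d}}+\delta^c\mathcal E,\qquad|g\omega|\lesssim\delta^{\frac m{m+d+2}}+\delta^c\mathcal E.\tag{5.1}$$
It suffices to work near a point $y$, with the cutoff of Section 4. Split $\gamma$ into a part at frequencies $\lesssim\mu_0$ and dyadic pieces at frequencies $\mu>\mu_0$.

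The low part, evaluated at a point, is a pairing with a test function of $C^2$ norm $O(\mu_0^6)$. We estimate it by Proposition 5 with $\Lambda=\mu_0^7$. Each dyadic piece obeys Proposition 7, and is also $O(\mu^{-m})$ by the $C^m$ bound. Hence
$$|\gamma|\lesssim\mu_0^{6+7N}\delta+\mu_0^{-1/10}\mathcal E+\sum_{\mu\text{ dyadic}}\min(\mu^d\delta,\mu^{-m}).$$
The sum is $O(\delta^{m/(m+d)})$. Choosing $\mu_0$ with $\mu_0^{6+7N}=\delta^{-d/(m+d)}$ proves the first bound. The second follows in the same way, with $d+2$ in place of $d$ in the sum.

*Choice of backgrounds.* Fix $y$. Put $\xi=\tau(1,-e)$ and $f=\operatorname{Re}\big(2i\tau e^{i\xi\cdot(x-y)}\varphi_+\big)$. By (2.3),
$$Q_Vf=\cos(\xi\cdot(x-y))+O(1/\tau)\quad\text{on }O,$$
uniformly over $\mathcal A$. Fix $\tau$ large, then a small ball $O'$ around $y$, then a small $\varepsilon>0$. The backgrounds $\varepsilon f$ and $2\varepsilon f$ have solutions $U_j=j\varepsilon Q_Vf+O(\varepsilon^3)$, so
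$$0.8\,j\varepsilon\le U_j\le1.2\,j\varepsilon\quad\text{on }O',\qquad j=1,2.$$
A subscript $j$ now refers to the $j$th background.

*Case (a).* We have $hW_j=hV+3g_j^2$, and hence $h(W_1-W_2)=3(g_1^2-g_2^2)$. Subtracting the same identities for the second pair gives
$$|q|\,|W_1-W_2|\lesssim\sum_j(|\omega_j|+|\gamma_j|),\qquad|hp|\lesssim|q|+|\omega_1|+|\gamma_1|.$$
On $O'$, the quantities $|h|$, $|g_j|$ and $|W_1-W_2|=3|h|(U_2^2-U_1^2)$ are bounded below. By (5.1) and a finite covering, for every compact $K\subset\mathbb D$ there is a compact $K'\subset\mathbb D$ with
$$E(K)\lesssim\delta^{a}+\delta^cE(K'),\qquad a=\frac m{m+d+2}.\tag{5.2}$$

*Case (b).* In $J^-(O')$, the function $w=U_1-\tilde U_1$ solves
$$\big(\Box+V+\tilde g_1(U_1+\tilde U_1)\big)w=-\gamma_1U_1^2 .$$
By finite speed of propagation, $w$ obeys on $O'$ the first bound in (5.1). So does $q=(\gamma_1-\tilde hw)/U_1$. This gives (5.2) with $a=m/(m+d)$.

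*Conclusion.* The number $c$ does not depend on $K$. Iterate (5.2) $\lceil1/c\rceil$ times and use $E\le2M$. This gives $E(K)\lesssim\delta^a$, which is the case $k=0$. The general case follows from the inequality $\|F\|_{C^k}\lesssim\|F\|_{L^\infty}^{1-k/m}\|F\|_{C^m}^{k/m}$ on balls. ∎

## 6. Proof of Theorem 2

After a rotation, $y'=(y_1,0,0)$ and $e\cdot x'=x_2$. Fix $\rho<\rho'<y_1$ and put $\nu=\lambda^{1-\epsilon}$. Call a $\lambda$-dependent function $c$ *slow* if $|\partial^jc|\lesssim_j\nu^j$ for all $j$.

### 6.1. Linear waves are not reflected back

**Lemma 8.** Let $W$ and $c$ be slow, with $c$ supported in a sufficiently small fixed neighbourhood of $y$. Let $F,F_0$ be bounded in $L^2$ and supported in $\{0\le t\le T,\ x_1\le\rho'\}$. Then
$$\int c\,e^{\pm i\lambda x_2}\,(Q_WF)(Q_W^*F_0)=O(\lambda^{-\infty}).$$

*Proof.* Fix $0<c_0<1$ with $\rho'+c_0T<y_1$. For $a>0$ put
$$\Gamma_\pm=\{\tau(1,-\theta):\tau\in\mathbb R,\ \theta\in S^2,\ \pm\theta\cdot(1,0,0)\ge c_0\},$$
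$$Z^\pm_a=\{\xi:\operatorname{dist}(\xi,\Gamma_\pm)\ge a(\lambda+|\xi|)\}.$$
Let $\Pi^\pm_a$ be the Fourier projection onto $Z_a^\pm$ in $L^2(\mathbb R^4)$.

The distance from $Z_a^\pm$ to the complement of $Z^\pm_{a/2}$ is $\gtrsim\lambda$. A slow function $b$ with support in a fixed compact set satisfies $\int_{|\xi|\gtrsim\lambda}|\hat b|=O(\lambda^{-\infty})$. Therefore
$$\Pi^\pm_a\,b=\Pi_a^\pm\,b\,\Pi^\pm_{a/2}+O_{L^2\to L^2}(\lambda^{-\infty}).\tag{6.1}$$

Let $v=Q_WF$ and $\Omega=\{t<T,\ x_1-c_0t>\rho'\}$. We prove by induction on $n$ that
$$\|\Pi^+_a(\zeta v)\|_{L^2}\lesssim\lambda^{-n}\quad\text{for all }a>0,\ \zeta\in C_c^\infty(\Omega).\tag{6.2}$$
The case $n=0$ is clear.

For the inductive step, choose $l>0$ with $x_1-c_0t\ge\rho'+3l$ on $\operatorname{supp}\zeta$. Let $G$ be the convolution kernel in (2.1). Cut it off smoothly beyond $t=T$, and use a smooth partition of unity to split the result as $G'+G''$, with
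$$\operatorname{supp}G'\subset\{x_1-c_0t\ge l\},\qquad\operatorname{supp}G''\subset\{x_1-c_0t\le2l\}.$$
The measure $G'$ is a smooth compactly supported density on the light cone, away from the vertex, with conormals in $\Gamma_+$. By nonstationary phase, $\widehat{G'}=O(\lambda^{-\infty})$ on $Z^+_{a/2}$.

Next,
$$\widehat{e^{-t}G}(\tau,\xi')=\big((1+i\tau)^2+|\xi'|^2\big)^{-1}=O\big((1+|\xi|)^{-1}\big).$$
This bound survives multiplication of $e^{-t}G$ by a function in $C_c^\infty$. Hence $\widehat{G''}=O(\lambda^{-1})$ on $Z^+_{a/2}$.

Choose $\zeta_1\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\zeta-\operatorname{supp}G''$. Then $\zeta_1F=0$. Extending $F-Wv$ by zero outside the slab, we have
$$\zeta v=\zeta\,G'*(F-Wv)-\zeta\,G''*(W\zeta_1v).$$
Apply (6.1) to $\zeta$ and to a compactly supported cutoff of $W$. This gives
$$\|\Pi_a^+(\zeta v)\|_{L^2}\lesssim\lambda^{-1}\|\Pi^+_{a/4}(\zeta_1v)\|_{L^2}+O(\lambda^{-\infty}),$$
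which proves (6.2). Time reversal gives the same statement near $y$ for $Q_W^*F_0$, with $\Pi_a^-$.

Let $\zeta$ be a cutoff near $y$ equal to $1$ on $\operatorname{supp}c$. Up to $O_{L^2}(\lambda^{-\infty})$, the function $cv$ has frequencies $\xi\notin Z_a^+$, and $\zeta Q_W^*F_0$ has frequencies $\eta\notin Z_a^-$.

Let $P$ be the projection of a covector onto its $t$ and $x_1$ components. For $\xi\in\Gamma_+$ and $\eta\in\Gamma_-$ we have $|P(\xi+\eta)|\gtrsim|\xi|+|\eta|$, because the first components of their directions differ by at least $2c_0$. Hence, for $\xi\notin Z_a^+$ and $\eta\notin Z_a^-$,
$$|P(\xi+\eta)|\ge C^{-1}(|\xi|+|\eta|)-Ca(\lambda+|\xi|+|\eta|).$$
A contribution to the integral requires $\xi+\eta=\mp\lambda\,dx_2$. This forces $P(\xi+\eta)=0$ and $|\xi|+|\eta|\ge\lambda$, which is impossible for small $a$. ∎

### 6.2. The nonlinear estimate

Write the perturbed pair as $(V+p,h+q)$, where now $(p,q)$ is $(\alpha\Psi_\lambda,0)$ or $(0,\alpha\Psi_\lambda)$. Since $\alpha\lambda^s\to0$, its forward problem is well posed on $\mathscr B$ for large $\lambda$. Fix $f\in\mathscr B$ and let $u,\tilde u$ be the two solutions. All estimates below are uniform in $f$.

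Write $A\lessapprox B$ for $A\le C_\epsilon\lambda^{C(s)\epsilon}B$. For a mixed Lebesgue norm $Y$, put
$$[F]_Y=\sum_{j\le s-1}\lambda^{-j}\|\partial^jF\|_Y .$$
These norms satisfy Hölder's inequality up to constants. If $W$ is slow, differentiating the equation gives $[Q_WF]_{L^\infty}\lesssim[F]_{L^1L^\infty}$. By (2.2),
$$[Q_WF]_Y\lesssim[Q_0F]_Y\qquad\text{for }Y=L^\infty\text{ or }L^1L^\infty.\tag{6.3}$$

*Step 1: splitting the unperturbed solution.* Let $U$ solve (1.1) with source $\kappa_\nu*f$. It satisfies
$$U=\kappa_\nu*Q_0f-Q_0(VU+hU^3).$$
The first term on the right is slow. Differentiation, induction and Gronwall's inequality show that $U$ is slow. Put
$$W=V+3hU^2,\qquad F=f-\kappa_\nu*f,\qquad v=u-U,\qquad v_1=Q_WF .$$

Since $Q_0f$ is bounded in $\mathscr H^{s+1}$, the moment conditions give $\|Q_0F\|_{\mathscr H^k}\lesssim\nu^{k-s-1}$ for $0\le k\le s+1$. The functions $v$ and $v_1$ solve linear equations with source $F$ and potentials $V+h(u^2+uU+U^2)$ and $W$. As $u$ and $U$ are bounded in $\mathscr H^{s+1}$, these potentials are bounded multipliers of $\mathscr H^k$ at each time. Gronwall's inequality gives
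$$\|v\|_{\mathscr H^k}+\|v_1\|_{\mathscr H^k}\lessapprox\lambda^{k-s-1}\qquad(0\le k\le s+1).\tag{6.4}$$
The inequality $\|b\|_{L^\infty}\lesssim\|b\|_{L^2}^{1/4}\|\nabla^2b\|_{L^2}^{3/4}$ on $\mathbb R^3$ then gives
$$[v]_{L^\infty}+[v_1]_{L^\infty}\lessapprox\lambda^{1/2-s},\qquad [v]_{L^\infty L^2}\lessapprox\lambda^{-s-1}.\tag{6.5}$$

Next, $v-v_1=-Q_W\big(h(3U+v)v^2\big)$. Let $b=\lambda^{-j}\partial^jv$ with $j\le s-1$. At a fixed time, on any sphere $S_l$ of radius $l$,
$$\int_{S_l}|b|^2\lesssim\min\big(l^2\|b\|_{L^\infty}^2,\ \|b\|_{L^2}\|\nabla b\|_{L^2}\big)\lessapprox\lambda^{-2s-1}\min(\lambda^2l^2,1).$$
The second entry of the first minimum comes from integrating the radial derivative of $|b|^2$ outside the sphere.

The scaled derivatives of $h(3U+v)v^2$ of order at most $s-1$ are bounded by sums of such $|b|^2$. Also $\int_0^Tl^{-1}\min(\lambda^2l^2,1)\,dl\lesssim\log\lambda$. So (2.1) and (6.3) give
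$$[v-v_1]_{L^\infty}\lessapprox\lambda^{-2s-1}.\tag{6.6}$$

*Step 2: a correction that is negligible in $\mho$.* The function $\Psi_\lambda$ is supported in a ball $B$ of radius $O(1/\nu)$ around $y=(t_*,y')$. This ball satisfies $\|1_B\|_{L^1L^2}\lessapprox\lambda^{-5/2}$.

Apply (2.4) with $\eta=\pm\lambda\,dx_2$. On slow functions, $\mathcal R$ gains a factor $\lambda^{-\epsilon}$. Taking enough terms, we obtain $w_0$ supported in $B$ with
$$(\Box+W)w_0=-pU-qU^3+e_0,\qquad[e_0]_{L^1L^2}\lesssim\alpha\lambda^{-2s-4}.$$
It has the form $w_0=\alpha\lambda^{-2}\sum_\pm e^{\pm i\lambda x_2}c_\pm$ with slow $c_\pm$. Put
$$p'=p+3qU^2+6hUw_0,\qquad w_1=-Q_W(p'v_1),\qquad w=w_0+w_1 .$$

By (2.1), $Q_01_B\lesssim\nu^{-2}(1+\nu|t-t_*|)^{-1}$. With (6.3) and (6.5), this gives
$$[w_1]_{L^1L^\infty}\lessapprox\alpha\lambda^{-s-5/2},\qquad[w]_{L^1L^\infty}\lessapprox\alpha\lambda^{-3},\qquad[w]_{L^\infty}\lessapprox\alpha\lambda^{-2}.\tag{6.7}$$
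In particular, $w$ is bounded in $C^{s-1}$ when $\epsilon$ is small. It is supported in a fixed bounded set.

The function $p'/\alpha$ is a sum of slow multiples of $e^{\pm i\lambda x_2}$ supported in $B$. For large $\lambda$, $F$ is supported in $\{x_1\le\rho'\}$. Lemma 8 and duality therefore give $\|w_1\|_{L^2(\mho)}=O(\alpha\lambda^{-\infty})$.

The energy estimate gives $\|w_1\|_{\mathscr H^{s+2}}\lesssim\alpha\lambda^{s+1}$. By interpolation, $w_1=O(\alpha\lambda^{-\infty})$ in $H^{s+1}(\mho)\subset\mathscr H^s(\mho)$. As $w_0$ vanishes in $\mho$,
$$\|w\|_{\mathscr H^s(\mho)}=O(\alpha\lambda^{-\infty}).\tag{6.8}$$

*Step 3: the residual.* Put
$$\mathcal N=(\Box+V+p)(u+w)+(h+q)(u+w)^3-f .$$
Expanding with $u=U+v$ gives
$$\begin{aligned}\mathcal N={}&e_0+p'(v-v_1)+6hUvw_1+3hv^2w+h(3u+w)w^2+pw\\&+q\big((3U+v)v^2+(u+w)^3-u^3\big).\end{aligned}$$
By (6.5)–(6.7), the terms after $e_0$ have the following bounds.

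| Term | Bound for $[\,\cdot\,]_{L^1L^2}$, in the sense of $\lessapprox$ |
|---|---|
| $p'(v-v_1)$ | $\alpha\lambda^{-5/2}\cdot\lambda^{-2s-1}$ |
| $hUvw_1$ | $\lambda^{-s-1}\cdot\alpha\lambda^{-s-5/2}$ |
| $hv^2w$ | $\lambda^{1/2-s}\cdot\lambda^{-s-1}\cdot\alpha\lambda^{-3}$ |
| $h(3u+w)w^2$ | $\alpha\lambda^{-2}\cdot\alpha\lambda^{-3}$ |
| $pw$ | $\alpha\lambda^{-5/2}\cdot\alpha\lambda^{-2}$ |
| the last term | $\alpha\lambda^{-5/2}(\lambda^{1-2s}+\alpha\lambda^{-2})$ |

Since $\alpha\le\lambda^{1-2s}$, we obtain
$$[\mathcal N]_{L^1L^2}\lessapprox\alpha\lambda^{-2s-7/2}\ \text{ if }q=0,\qquad[\mathcal N]_{L^1L^2}\lessapprox\alpha\lambda^{-2s-3/2}\ \text{ if }p=0.$$

Finally, $\tilde u-u-w$ solves a linear wave equation with zero initial data, source $-\mathcal N$, and a potential bounded in $C^{s-1}$. Therefore
$$\|\tilde u-u-w\|_{\mathscr H^r}\lesssim\lambda^{r-1}[\mathcal N]_{L^1L^2}.$$
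The right side is $\lessapprox\alpha\lambda^{-d-2}$ if $q=0$, and $\lessapprox\alpha\lambda^{-d}$ if $p=0$. Together with (6.8), this proves Theorem 2. ∎

## References

1. R. Bhardwaj, M. Kumar, M. Vashisth, *Stable determination of damping and potential coefficients in a semilinear wave equation*, arXiv:2609.08951.
2. X. Chen, M. Lassas, L. Oksanen, G. Paternain, *Detection of Hermitian connections in wave equations with cubic non-linearity*, J. Eur. Math. Soc. 24 (2022).
3. X. Chen, S. Lu, R. Zhang, *Stable inversion of potential in nonlinear wave equations with cubic nonlinearity*, arXiv:2501.00748.
4. X. Chen, S. Lu, R. Zhang, *Unique inversion of smooth nonlinearity in semilinear wave equations on Lorentzian manifolds*, arXiv:2607.17501.
5. A. Feizmohammadi, L. Oksanen, *Recovery of zeroth order coefficients in non-linear wave equations*, arXiv:1903.12636.
6. H. Koch, A. Rüland, M. Salo, *On instability mechanisms for inverse problems*, arXiv:2012.01855.
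7. Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).
8. M. Lassas, T. Liimatainen, L. Potenciano-Machado, T. Tyni, *Uniqueness, reconstruction and stability for an inverse problem of a semi-linear wave equation*, J. Differential Equations 337 (2022), 395–435.
9. M. Lassas, T. Liimatainen, L. Potenciano-Machado, T. Tyni, *Stability and Lorentzian geometry for an inverse problem of a semilinear wave equation*, Anal. PDE 18 (2025), 1065–1118.
10. M. Lassas, G. Uhlmann, Y. Wang, *Inverse problems for semilinear wave equations on Lorentzian manifolds*, Comm. Math. Phys. 360 (2018).
11. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
12. P. Stefanov, G. Uhlmann, *Rigidity for metrics with the same lengths of geodesics*, Math. Res. Lett. 5 (1998).
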